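# Higher-Order Programs and (Positive) Almost-Sure Termination under Imperfect Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic termination is usually studied under the assumption that coins are independent and have known bias. We drop this assumption. A program is *robustly* almost-surely terminating, or *robustly* expected to terminate, if it has that property under every Santha–Vazirani source. In such a source an adversary chooses each bias after seeing the past, subject only to some positive lower bound on the probability of both outcomes.

We determine the status of both properties for simply typed recursive programs, at every type order. At order one they coincide and are decidable in polynomial time. From order two onwards they are $\Pi^0_2$-complete and $\Pi^0_3$-complete, respectively. In particular, robust finiteness of the expected runtime for second-order programs over finite data is strictly harder than its fair-coin counterpart for Turing-complete languages.

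We also show that it is $\Pi^0_2$-hard to separate the second-order programs that terminate almost surely under *all* such sources from those that do so under *none*. The undecidability of higher-order probabilistic termination therefore does not depend on the numerical values of the probabilities.

## 1 Introduction

A randomised program can terminate in two senses. It is *almost-surely terminating* (AST) if it halts with probability one, and *positively* so (PAST) if its expected runtime is finite. For Turing-complete languages these properties are $\Pi^0_2$-complete and $\Sigma^0_2$-complete, respectively [9]. Dal Lago, Faggian and Ronchi Della Rocca [3] characterised both for the untyped probabilistic $\lambda$-calculus, as suprema over the derivations of one intersection type system. They showed that this form of characterisation is recursion-theoretically optimal, and suggested looking for decidability in restricted calculi.

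**Simple Types and Finite Data.** The natural restriction is to simply typed programs with recursion and finite data, known as *recursion schemes*. Without probabilities, all their monadic second-order properties are decidable [15]. With probabilities, AST is decidable at order one [6] and undecidable at order two [11]. The latter proof encodes polynomials in exact probabilities. Whether the problem is $\Pi^0_2$-complete is recorded as open in [4].

**Termination without Numbers.** In a finite-state program, AST depends only on which transitions are possible [8]. A termination proof therefore remains valid when the coins are biased or correlated. With recursion this invariance fails, but one can ask for it explicitly.

The standard model of an unreliable coin is due to Santha and Vazirani [16]: each outcome has probability at least $\delta$ given the past, and nothing else is known. Requiring termination for every such source and every $\delta>0$ removes all numerical data from the problem. We call the resulting properties *robust AST* and *robust PAST*.

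**Three Questions.** Is robust termination decidable for higher-order programs, now that exact arithmetic on probabilities is unavailable? Is there at least an effective criterion that is sound for ordinary AST and accepts every robustly terminating program? Can robust PAST be characterised, as PAST is in [3], by the boundedness of the weights of derivations?

**Contributions.** All three questions have a positive answer at order one and a negative answer from order two onwards.

| | order $\le 1$ | order $\le k$, for any $k\ge2$ |
|---|---|---|
| robust AST | polynomial time | $\Pi^0_2$-complete |
| robust PAST | equivalent to robust AST | $\Pi^0_3$-complete |

The first column is Theorem 4.2, and rests on a syntactic discipline for parameters. The second consists of Corollary 6.2 and Theorem 6.3.

Both lower bounds use a simulation of counter machines by second-order programs that do not know $\delta$. This simulation also yields Theorem 6.1, in which the termination behaviour of the hard instances is the *same under every source*. The case $\delta=\frac12$ of that theorem answers the question from [4].

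## 2 An Informal Tour of Robust Termination

### 2.1 First-Order Programs

Write $\mathsf e$ for termination and $\oplus$ for a coin flip. Consider the programs $W\,\mathsf e$ and $E\,\mathsf e\,\mathsf e$, where

$$W\,x=x\oplus W(W\,x),\qquad\qquad E\,x\,y=y\oplus\big(x\oplus E\,(E\,x\,y)\,y\big).$$

The first is a random walk on the number of pending calls. With fair coins it is AST but not PAST. An arbitrarily small bias towards the right destroys AST.

The second also accumulates pending calls. Its parameter $y$, however, acts as an exception handler that discards them all. Every call invokes that handler with probability at least $\delta$, so the program is robustly PAST. Section 4 shows that, at order one, such parameters account for all robustly terminating recursion that cannot halt the program directly.

### 2.2 Second-Order Programs

A second-order program can pass coins as arguments. From a coin it can build another, which succeeds when the first succeeds twice in a row. Doing this $n$ times gives a coin $C_n$ whose success probability lies between $\delta^{2^n}$ and $(1-\delta)^{2^n}$.

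This interval is very wide, but it determines $n$ up to an additive constant. If $C_n$ and $C_m$ are tossed alternately until one succeeds, the smaller index almost always wins, provided that $|n-m|$ exceeds a tolerance depending on $\delta$.

Coins are thus registers that can be incremented, copied, and compared *approximately*. They cannot be decremented, and the program does not know the tolerance. We represent a counter as the difference of two registers, each advanced in long strides. Every stride is slightly wrong, so we simulate only a number of steps that is small compared with the stride. Letting both grow gives simulations that are arbitrarily long and, for every $\delta$, eventually correct.

## 3 Recursion Schemes over Imperfect Sources

### 3.1 Mathematical Preliminaries

Let $0<\delta\le\frac12$. A *$\delta$-source* is a probability measure $\mu$ on $\{0,1\}^\omega$ such that
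$$\mu(wb)\ge\delta\,\mu(w)$$
for every finite prefix $w$ and bit $b$. An *SV source* is a $\delta$-source for some $\delta>0$. The only $\frac12$-source is the fair one. Any rule assigning to each finite history a bias in $[\delta,1-\delta]$ defines a $\delta$-source.

Conditionally on a finite prefix, the remaining bits of a $\delta$-source again form a $\delta$-source. A bound proved for a program fragment under all $\delta$-sources therefore holds whenever that fragment is started, conditionally on the entire past. We use this throughout. In particular, if a fragment has expected duration at most $c$ and is started $N$ times, the expected total time spent in it is at most $c\,\mathbb E[N]$.

### 3.2 The Language and Its Operational Semantics

Types are given by $\sigma::=o\mid\sigma\to\sigma$. Their orders are $\mathrm{ord}(o)=0$ and $\mathrm{ord}(\sigma\to\sigma')=\max(\mathrm{ord}(\sigma)+1,\mathrm{ord}(\sigma'))$.

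A *scheme* has finitely many typed nonterminals, including a start symbol $\mathit{Main}:o$. Each nonterminal has one rule
$$F\,x_1\cdots x_k=t.$$
The body $t$ is an applicative term of type $o$, built from the $x_i$, the nonterminals, and the constants $\mathsf e:o$ and $\oplus:o\to o\to o$. The *order* of a scheme is the largest order of the type of a nonterminal.

Terms of type $o$ are reduced at the head:

- $F\,t_1\cdots t_k$ steps to the body of $F$, with $t_i$ substituted for $x_i$.
- $t_1\oplus t_2$ reads the next bit of the source. It steps to $t_1$ on $1$ and to $t_2$ on $0$.

We write $t\to^*t'$ if some sequence of bits leads from $t$ to $t'$, and use this notation for open terms too. Let $\mathsf T\in\mathbb N\cup\{\infty\}$ be the number of steps from $\mathit{Main}$ to $\mathsf e$.

### 3.3 Robust Termination

**Definition 3.1.** A scheme is *AST under $\mu$* if $\mu(\mathsf T<\infty)=1$, and *PAST under $\mu$* if $\mathbb E_\mu[\mathsf T]<\infty$. It is *$\delta$-AST*, or *$\delta$-PAST*, if the property holds under all $\delta$-sources. It is *robustly* AST, or PAST, if the property holds under all SV sources.

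**Proposition 3.2 (Upper Bounds).** *For rational $\delta$, $\delta$-AST is $\Pi^0_2$ and $\delta$-PAST is $\Sigma^0_2$, uniformly in $\delta$. Hence robust AST is $\Pi^0_2$ and robust PAST is $\Pi^0_3$.*

*Proof.* Taking suprema over $\delta$-sources, put
$$a_k=\sup_\mu\mu(\mathsf T>k),\qquad b_k=\sup_\mu\mathbb E_\mu[\min(\mathsf T,k)].$$
Both are rational numbers, computable by backward induction on the first $k$ steps.

The $\delta$-sources are parametrised by the compact space $[\delta,1-\delta]^{\{0,1\}^*}$. On this space the functions $\mu(\mathsf T>k)$ are continuous and decrease with $k$. By Dini's theorem, $\delta$-AST is equivalent to $\inf_ka_k=0$.

If $\sup_kb_k<\infty$, the scheme is $\delta$-PAST. Otherwise choose $\delta$-sources $\mu_i$ with $\mathbb E_{\mu_i}[\mathsf T]\ge2^i$. The mixture $\sum_{i\ge1}2^{-i}\mu_i$ is a $\delta$-source with infinite expected runtime. So $\delta$-PAST is equivalent to $\sup_kb_k<\infty$.

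The robust properties are obtained by quantifying universally over rational $\delta$. ∎

## 4 Characterising Robust Termination at Order One

At order at most one, terms of type $o$ are ordinary first-order terms. A *position* is a pair $(F,i)$, where $F$ is a nonterminal or $\oplus$, and $i$ indexes one of its arguments.

### 4.1 Escape Parameters

We first delete useless arguments. Let $\Lambda$ be the least set of positions such that:

- both positions of $\oplus$ belong to $\Lambda$;
- $(F,i)\in\Lambda$ whenever $x_i$ occurs in the body of $F$ at the end of a path using only positions in $\Lambda$.

Erase all arguments and parameters at positions outside $\Lambda$. By the second clause, the erased rules are well formed. Erasure commutes with reduction, so $\mathsf T$ is unchanged.

The *call graph* has an edge from $F$ to each nonterminal in its erased body. Delete the nonterminals not reachable from $\mathit{Main}$, and call the result *pruned*.

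By induction on the construction of $\Lambda$, a pruned scheme satisfies $F\,\vec x\to^*x_i$ for every position $(F,i)$. Hence every term reduces to each of its subterms. If $G$ is reachable from $F$ in the call graph, then $F\,\vec x$ reduces to a term with head $G$.

A nonterminal is *silent* if no nonterminal reachable from it, itself included, has $\mathsf e$ in its body. We also call $\oplus$ silent. A *silent component* is a strongly connected component of the call graph consisting of silent nonterminals. Singletons without a loop count as components.

**Definition 4.1 (Escape Set).** An *escape set* for a component $\mathcal S$ is a set $X$ of positions of symbols of $\mathcal S$ with the following property. Whenever $F,G\in\mathcal S$, the term $G\,v_1\cdots v_r$ occurs in the body of $F$, and $(G,j)\in X$:

1. $v_j$ contains no symbol of $\mathcal S$;
2. every variable $x_i$ in $v_j$ satisfies $(F,i)\in X$.

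In Section 2.1, the set $\{(E,2)\}$ is an escape set, whereas $W$ has only the empty one.

**Theorem 4.2 (Order One).** *For a pruned scheme of order at most one, the following are equivalent:*

1. *every silent component has a nonempty escape set;*
2. *the scheme is robustly PAST;*
3. *the scheme is robustly AST.*

*Both robust properties are therefore decidable in polynomial time at order at most one.*

Pruning takes polynomial time. So does computing the largest escape set of a component, by repeatedly deleting positions that violate Definition 4.1. Since (2) implies (3), it remains to prove that (1) implies (2) and that (3) implies (1).

### 4.2 Soundness

Fix $\delta$. Call a symbol $G$ *fast* if $G\,\vec x$ reaches a variable in an expected number of steps bounded uniformly over $\delta$-sources. Thus $\oplus$ is fast, and fast symbols have positive arity.

**Lemma 4.3.** *Let $\mathcal N$ be a set of nonterminals and $t$ a term. Suppose that:*

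- *every head symbol of a reduct of $t$ is in $\mathcal N$, is fast, is a variable, or is $\mathsf e$;*
- *for some $L$, every reduct with head in $\mathcal N$ has a reduction of at most $L$ steps after which no head in $\mathcal N$ can occur.*

*Then $t$ reaches a variable or $\mathsf e$ in expected time bounded uniformly over $\delta$-sources.*

*Proof.* Let $N$ count the steps taken with head in $\mathcal N$. Each reduction given by the second hypothesis is followed with probability at least $\delta^L$. Hence $\Pr[N>mL]\le(1-\delta^L)^m$, and $\mathbb E[N]\le L\delta^{-L}$.

Divide the other steps into *calls*. A call starts at $G\,\vec t$, with $G$ fast, and ends when the corresponding run of $G\,\vec x$ reaches a variable. A completed call lowers the height of the term. A step with head in $\mathcal N$ raises it by at most the largest height $h$ of a body.

At most $\mathrm{height}(t)+hN$ calls are therefore started, and each has bounded expected duration. ∎

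*Proof that (1) implies (2).* We show that all silent nonterminals are fast, by induction on the components of the call graph. Let $\mathcal S$ be silent, with escape set $X\ne\emptyset$, and assume that all symbols below $\mathcal S$ are fast.

Every $F\in\mathcal S$ has a position in $X$. Indeed, suppose that $(G,j)\in X$ and that $G\,\vec v$ occurs in the body of $F$. The symbols of $v_j$ are fast, hence of positive arity, so $v_j$ contains a variable $x_i$. Then $(F,i)\in X$. Strong connectivity propagates this to all of $\mathcal S$.

In every reduct of $F\,\vec x$, all arguments at positions in $X$ are free of symbols of $\mathcal S$. This holds initially, and Definition 4.1 ensures that it is preserved by each step. A reduct with head in $\mathcal S$ reduces to such an argument in boundedly many steps, after which no symbol of $\mathcal S$ can appear. Lemma 4.3, with $\mathcal N=\mathcal S$, shows that $F$ is fast.

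Finally, a term headed by a non-silent nonterminal can reach $\mathsf e$ in boundedly many steps. Apply Lemma 4.3 to $\mathit{Main}$, taking for $\mathcal N$ the non-silent nonterminals. ∎

### 4.3 Completeness

*Proof that (3) implies (1).* Suppose that a silent component $\mathcal S$ has only the empty escape set. We construct an SV source under which the scheme is not AST.

If some silent nonterminal has arity zero, it is reached with positive probability, and the run then never halts. So assume that all silent symbols have positive arity. Every term built from silent symbols and variables then contains a variable.

*A loop that feeds every argument.* Fix $F\in\mathcal S$. Call a position $(G,j)$, with $G\in\mathcal S$, *fed* if there is a reduction $F\,\vec x\to^*G\,\vec v$ in which $v_j$ contains a symbol of $\mathcal S$.

The positions that are not fed form an escape set. To see this, let $G\,\vec v$ occur in the body of $H\in\mathcal S$. Any reduction to $H\,\vec t$ extends to one ending in $G\,\vec v[\vec t/\vec x]$. Hence $(G,j)$ is fed if $v_j$ contains a symbol of $\mathcal S$, or a variable whose position is fed. By our assumption, every position of $\mathcal S$ is therefore fed.

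It follows that there is a single reduction
$$F\,\vec x\to^*F\,\vec u\tag{1}$$
in which *every* $u_i$ contains a symbol of $\mathcal S$. Start from the empty reduction. If some $u_i$ has no such symbol, it contains a variable $x_j$. Precede the current reduction with one that feeds $(F,j)$. This repairs $u_i$ and preserves the arguments already repaired.

*Credit.* Let $D$ be the largest height of the $u_i$. Call a closed term *useful* if it contains a symbol of $\mathcal S$ at depth at most $D$. Put $\mathrm{cr}(t)=0$ if the head of $t$ is not silent. For $t=G\,t_1\cdots t_r$ with $G$ silent, put
$$\mathrm{cr}(t)=\mathbf 1[t\text{ is useful}]+\min_i\mathrm{cr}(t_i).$$

If $v$ is built from silent symbols and variables, then $\mathrm{cr}(v[\vec t/\vec x])\ge\min_i\mathrm{cr}(t_i)$. This has two consequences:

- A step from a term of positive credit loses at most one unit, and loses none unless the term is useful.
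- One application of (1) increases the minimum credit of the arguments of $F$ by at least one.

In particular, terms of arbitrarily large credit are reachable from $\mathit{Main}$.

A useful term can reach a term with head $F$ within a fixed number $L_0$ of steps. Follow this by $L_0+2$ applications of (1). We obtain a constant $L\ge L_0+1$ such that every useful term of credit greater than $L$ has a reduction of at most $L$ steps that gains at least one unit.

*The source.* Let $\delta=1/(L2^{L+1})$. With positive probability the run reaches a term of credit at least $L+1$. From then on, at each useful term of credit greater than $L$, the source *attempts* the reduction just described, giving probability $1-\delta$ to each required bit. An attempt ends on completion or at the first wrong bit. All other bits are fair.

An attempt fails with probability at most $L\delta$, and then loses at most $L$ units. Since $\frac12+L\delta2^L=1$, the quantity $2^{-\mathrm{cr}}$, observed outside attempts, is a supermartingale until the credit drops to $L$ or less.

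By the maximal inequality, that drop has probability at most $\frac12$. If it never occurs, the credit remains positive, also during attempts, and $\mathsf e$ is never reached. ∎

## 5 Computing with Coins of Unknown Bias

### 5.1 Coins and Races

A *coin* is a closed term $c$ of type $o\to o\to o$. To *toss* it is to evaluate $c\,x\,y$. The toss *succeeds* if it reaches $x$ and *fails* if it reaches $y$. Define
$$\mathit{Sq}\,c\,x\,y=c\,(c\,x\,y)\,y,\qquad C_0=\oplus,\qquad C_{n+1}=\mathit{Sq}\,C_n.$$

The coin $\mathit{Sq}^n\,c$ tosses $c$ up to $2^n$ times and stops at the first failure. It succeeds if all these tosses do, and takes at most $n$ additional steps per toss. Hence, under every $\delta$-source,
$$\delta^{2^n}\le\Pr[C_n\text{ succeeds}]\le(1-\delta)^{2^n},\qquad\mathbb E[\text{duration of }C_n]\le\frac{n+1}{\delta}.\tag{2}$$

A *race* tosses three coins cyclically until one succeeds:
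$$\mathit{Race}\,h\,c\,d\,x\,y\,z=h\,x\,\big(c\,y\,(d\,z\,(\mathit{Race}\,h\,c\,d\,x\,y\,z))\big).$$
Each unfolding of $\mathit{Race}$ is a *lap*. Let the *tolerance* $\tau=\tau(\delta)$ be the least positive integer with $2^\tau\delta\ge2\ln(1/\delta)$.

**Lemma 5.1 (Races).** *Suppose that the coins of a race include $C_n$ and $C_m$, with $n\le m-\tau$. Under every $\delta$-source, $C_m$ wins with probability at most $\exp(-\delta2^{m-1})$.*

*Proof.* By (2), the expected number of laps is at most $\delta^{-2^n}$. In each lap, $C_m$ succeeds with probability at most $(1-\delta)^{2^m}$. The product is at most
$$\exp\big(2^{m-\tau}\ln(1/\delta)-\delta2^m\big)\le\exp(-\delta2^{m-1}).\qquad∎$$

### 5.2 Register Programs

A *register program* is a finite flowchart over registers holding natural numbers. Its instructions are $r:=0$, $r:=r'$, $r:=r+1$, **accept**, **reject**, and a branch on a comparison $r\prec r'$.

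We compile it into a scheme as follows. Given a base $B$, the value $v$ is represented by the coin $C_{B+v}$. Each line $l$ becomes a nonterminal
$$P_l\;z\;h\;\vec r\;x\;y.$$
Here $z=C_B$ represents zero, $h$ is a *timeout coin*, and $\vec r$ holds the registers. The ground parameters $x$ and $y$ are the continuations for acceptance and rejection.

An assignment calls the next line with $r$ replaced by $z$, by $r'$, or by $\mathit{Sq}\,r$. The bodies for **accept** and **reject** are $x$ and $y$. A comparison $r\prec r'$, with successors $l_1$ for yes and $l_0$ for no, has body
$$\mathit{Race}\;h\;r\;r'\;y\;(P_{l_1}\,z\,h\,\vec r\,x\,y)\;(P_{l_0}\,z\,h\,\vec r\,x\,y).$$

Call a run *faithful* if the timeout coin never wins, and every comparison answers yes when $r\le r'-\tau$ and no when $r\ge r'+\tau$. The remaining answers are unconstrained.

We write **repeat** $r$ $\{P\}$ for
$$i:=0;\quad\textbf{while }i\prec r\ \{\,i:=i+1;\ P\,\},$$
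where $i$ is fresh and $P$ does not modify $r$. In a faithful run, unless $P$ accepts, the number $N$ of iterations satisfies
$$|N-r|\le\tau.\tag{3}$$

### 5.3 Simulating a Counter Machine

Let $M$ be a deterministic counter machine that starts with all counters zero and never halts. It has increment and test-and-decrement instructions, and one marked state. We say that $M$ *signals the value $c$ at time $k$* if, after $k$ steps, it is in the marked state and its first counter holds $c$.

The following register program has input registers $b$ and $j$. All other registers start at zero. The state of $M$ is kept in the flowchart, and counter $i$ is represented by two registers $p_i$ and $q_i$.

```
1. while u ≺ b { t := t+1;  repeat t { s := s+1 };  repeat s { u := u+1 } }
2. repeat t { STEP }
3. repeat t { STEP;  if the state is marked then CHECK }
4. reject
```

The macro `STEP` executes one instruction of $M$, as follows.

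```
increment i:           repeat s { p_i := p_i+2 }

test-and-decrement i:  w := q_i;  repeat s { w := w+1 };
                       if p_i ≺ w then take the zero branch
                       else { repeat s { q_i := q_i+2 };
                              take the nonzero branch }
```

The macro `CHECK` compares the first counter with $j$.

```
w := q_1;  repeat s { w := w+1 };  repeat j { repeat s { w := w+2 } };
if p_1 ≺ w then accept
```

Line 1 computes a horizon $t$ and a stride $s$ of about $t^2/2$. Line 2 skips about $t$ steps of $M$, and line 3 inspects about $t$ more.

Let $V\,z\,h\,b\,j\,x\,y$ call the first line of the compiled program, and define the coin
$$V_{B,j}=V\;C_B\;C_{15B}\;C_{2B}\;C_{B+j}.$$
Its input registers hold the values $B$ and $j$. The rules for $V$ depend on $M$ but not on $\delta$.

**Lemma 5.2 (Simulation).** *Fix $M$ and $\delta$, and put $\eta_B=\delta^{2^{15B}}$. The following bounds hold uniformly over $\delta$-sources.*

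*(a) For all $B$ and $j$, the coin $V_{B,j}$ fails with probability at least $\eta_B$. Its expected duration is at most $K(B+j+1)\eta_B^{-2}$, where $K$ depends only on $M$ and $\delta$.*

*(b) Fix $j$. If only finitely many signals have value at most $j+\tau$, then for all sufficiently large $B$ the coin $V_{B,j}$ succeeds with probability at most $2^{-B}$.*

*(c) Fix $j$. If infinitely many signals have value at most $\max(0,j-\tau)$, then for infinitely many $B$ the coin $V_{B,j}$ succeeds with probability at least $1-2^{-40B}$.*

The proof is in the Appendix.

## 6 On the Recursion-Theoretic Status of Robust Termination

All schemes in this section have order two. Coin parameters precede ground parameters, and no argument of coin type contains a ground variable. The schemes are therefore *safe* in the sense of [10].

We use two standard facts. Counter machines effectively simulate Turing machines [14]. Moreover, if $W_e$ denotes the $e$-th recursively enumerable set, then $\{e:W_e\text{ is infinite}\}$ is $\Pi^0_2$-complete [17].

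### 6.1 Hardness under Every Source at Once

**Theorem 6.1 (Uniform Hardness).** *Let $A$ be a $\Pi^0_2$ set. From $n$ one can compute safe second-order schemes $\mathcal G_n$ and $\mathcal H_n$ such that, for every SV source $\mu$,*
$$\mathcal G_n\text{ is AST under }\mu\iff n\in A\iff\mathcal H_n\text{ is not PAST under }\mu.$$

We construct $\mathcal G_n$ here and $\mathcal H_n$ in Section 6.2.

*Proof for $\mathcal G_n$.* From $n$, compute a machine $M$ that signals only the value $0$, and does so infinitely often exactly when $n\in A$. The scheme is
$$\mathit{Main}=R\,C_0\,C_0\,C_0,\qquad R\,z\,h\,b=V\,z\,h\,b\,z\;(\mathsf e\oplus R')\;R',$$
where $R'$ abbreviates $R\,(\mathit{Sq}\,z)\,(\mathit{Sq}^{15}h)\,(\mathit{Sq}^2b)$.

In round $B=0,1,2,\ldots$, the scheme tosses $V_{B,0}$. If that coin succeeds, one further flip decides whether to halt. Fix a $\delta$-source. Every round ends almost surely, by Lemma 5.2(a).

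Suppose that $n\in A$. By Lemma 5.2(c), infinitely many rounds halt the program with conditional probability at least $\delta/2$. So the scheme is AST.

Suppose that $n\notin A$. Every round is survived with conditional probability at least $\delta$. By Lemma 5.2(b), there is $B_1\ge1$ such that round $B\ge B_1$ is survived with conditional probability at least $1-2^{-B}$. The probability of divergence is at least
$$\delta^{B_1}\prod_{B\ge B_1}(1-2^{-B})>0.\qquad∎$$

Together with Proposition 3.2, Theorem 6.1 gives the following.

**Corollary 6.2.** *For schemes of order at most $k$, where $k\ge2$, robust AST is $\Pi^0_2$-complete. For every rational $\delta\in(0,\frac12]$, $\delta$-AST is $\Pi^0_2$-complete and $\delta$-PAST is $\Sigma^0_2$-complete.*

*Moreover, a set of such schemes is $\Pi^0_2$-hard whenever it contains all robustly AST schemes and each of its members is AST under some SV source.*

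Thus no recursively enumerable criterion that is sound for fair-coin AST accepts all robustly AST second-order schemes.

### 6.2 Focusing on the Runtime

**Theorem 6.3 (Robust PAST).** *For schemes of order at most $k$, where $k\ge2$, robust PAST is $\Pi^0_3$-complete. Hardness holds already for safe second-order schemes that are robustly AST.*

*Proof.* Membership is Proposition 3.2. Let $A$ be $\Pi^0_3$. There is a computable function $f$ such that $n\in A$ exactly when $W_{f(n,c)}$ is finite for every $c$.

Let $M$ enumerate these sets in parallel, signalling $c$ once for each new element of $W_{f(n,c)}$. Then $n\in A$ exactly when every value is signalled finitely often.

Consider the following scheme.

$$
\begin{aligned}
\mathit{Main}&=Q_1\,C_0\,C_0\,C_0\,C_0\\
Q_1\,z\,h\,b\,a&=Q_1\,(\mathit{Sq}\,z)\,(\mathit{Sq}^{15}h)\,(\mathit{Sq}^2b)\,(\mathit{Sq}^{16}a)\ \oplus\ Q_2\,z\,h\,b\,a\,z\,C_0\\
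Q_2\,z\,h\,b\,a\,i\,g&=Q_2\,z\,h\,b\,a\,(\mathit{Sq}\,i)\,(\mathit{Sq}\,g)\ \oplus\ Q_3\,a\,(V\,z\,h\,b\,i)\,g\,C_0\\
Q_3\,a\,v\,g\,w&=Q_3\,a\,(\mathit{Sq}^2v)\,(\mathit{Sq}\,g)\,(\mathit{Sq}\,w)\ \oplus\ a\,\big(v\,(g\,(\mathit{Wait}\,w)\,\mathsf e)\,\mathsf e\big)\,\mathsf e\\
\mathit{Wait}\,w&=w\,\mathsf e\,(\mathit{Wait}\,w)
\end{aligned}
$$

The three loops choose numbers $B$, $j$ and $\ell$. Under a $\delta$-source, a given triple is chosen with probability between $\delta^{B+j+\ell+3}$ and $(1-\delta)^{B+j+\ell}$.

The scheme then performs four phases. A failure in any of the first three halts it.

1. Toss $C_{16B}$.
2. Toss $V_{B,j}$ up to $4^\ell$ times, requiring every toss to succeed.
3. Toss $C_{j+\ell}$.
4. Toss $C_\ell$ until it succeeds, and halt.

Every loop and every phase ends almost surely, so the scheme is robustly AST.

The first phase is passed so rarely that it offsets the cost of the second. The third phase ensures that the long wait in the fourth can make the expectation diverge only when $\delta$ is small relative to $j$.

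*Suppose that every value is signalled finitely often.* Fix a $\delta$-source. We show that the expected runtime, conditionally on $(B,j,\ell)$, is $O(B+j+\ell+1)$, with a constant depending only on $M$ and $\delta$. Summing against $(1-\delta)^{B+j+\ell}$ then proves PAST.

The three loops satisfy this bound, and so do phases 1 and 3, by (2).

Phase 2 is reached with probability at most $(1-\delta)^{2^{16B}}$. By Lemma 5.2(a), it makes at most $\eta_B^{-1}$ tosses in expectation. Each has expected cost at most $2\ell+K(B+j+1)\eta_B^{-2}$. The required bound follows because
$$(1-\delta)^{2^{16B}}\,\delta^{-3\cdot2^{15B}}$$
is bounded as a function of $B$.

For phase 4, let $\alpha_{B,j}$ be the supremum, over $\delta$-sources, of the success probability of $V_{B,j}$. By (2), the contribution of this phase is $O(\ell+1)$ times
$$\alpha_{B,j}^{4^\ell}\;(1-\delta)^{2^{j+\ell}}\;\delta^{-2^\ell}.\tag{4}$$
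Choose $J$ with $(1-\delta)^{2^J}\le\delta$. For $j\ge J$, expression (4) is at most one.

For $j<J$, Lemma 5.2(b) gives $\alpha_{B,j}\le\frac12$ for all but finitely many pairs $(B,j)$. Lemma 5.2(a) gives $\alpha_{B,j}<1$ for the remaining pairs. These numbers therefore have a common bound $\alpha<1$. Expression (4) is then at most $\alpha^{4^\ell}\delta^{-2^\ell}$, which is bounded in $\ell$.

*Suppose that some value $c$ is signalled infinitely often.* Put $j=c+\tau(\frac12)$, and choose $\delta\in(0,\frac12]$ with
$$(1-\delta)^{2^j}\ge2\delta.$$
Consider the $\delta$-source in which a bit is $1$ with probability $1-\delta$ during phase 3, with probability $\delta$ during phase 4, and with probability $\frac12$ elsewhere.

Apply Lemma 5.2(c) to the fair source. Take any of the infinitely many $B\ge1$ that it provides, and put $\ell=17B$. Phase 2 then succeeds with probability at least $1-2^{34B}2^{-40B}\ge\frac12$.

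The runs choosing this triple contribute to $\mathbb E[\mathsf T]$ at least
$$2^{-(18B+j+3)}\cdot2^{-2^{16B}}\cdot\tfrac12\cdot\left(\frac{(1-\delta)^{2^j}}{\delta}\right)^{2^{17B}}\ \ge\ 2^{\,2^{17B}-2^{16B}-18B-j-4}.$$
This is unbounded in $B$, so the expectation is infinite. ∎

*Proof of Theorem 6.1 for $\mathcal H_n$.* Use the machine from Section 6.1 in the scheme above. Omit the loop choosing $j$, so that $j=0$, and omit phase 3. Fix any $\delta$-source.

If $n\notin A$, the preceding upper bound applies, with (4) replaced by $\alpha^{4^\ell}\delta^{-2^\ell}$ for some $\alpha<1$. So the scheme is PAST.

If $n\in A$, take $B\ge1$ from Lemma 5.2(c), now applied to $\delta$-sources, and put $\ell=17B$. By (2), the corresponding runs contribute at least
$$\delta^{18B+2}\cdot\delta^{2^{16B}}\cdot\tfrac12\cdot(1-\delta)^{-2^{17B}}.$$
This is unbounded in $B$, so the scheme is not PAST. ∎

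### 6.3 Consequences for Type Systems

**Corollary 6.4.** *There is no recursively enumerable system of derivations with rational weights such that a second-order scheme is robustly PAST exactly when the weights of its derivations are bounded.*

*Proof.* Boundedness of the weights is a $\Sigma^0_2$ property, whereas robust PAST is $\Pi^0_3$-complete. ∎

The form of characterisation that captures PAST for the whole untyped calculus in [3] thus cannot capture robust PAST even at order two. By Proposition 3.2, allowing a separate bound for each $\delta$ is enough.

## 7 A Variation on the Sources

The definition of an SV source asks for a positive lower bound that is uniform in time. Without this requirement, the problem collapses.

**Proposition 7.1.** *For a scheme of any order, the following are equivalent and decidable:*

1. *it is AST under every measure giving positive probability to all finite prefixes;*
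2. *it is PAST under every such measure;*
3. *all its runs halt.*

*Proof.* If all runs halt, König's lemma bounds $\mathsf T$. So (3) implies (2), which implies (1).

Suppose that some bit sequence produces an infinite run. Draw the bits independently, agreeing with that sequence at position $m\ge0$ with probability $1-2^{-m-1}$. The infinite run has positive probability, so (1) fails.

Finally, regard $\oplus$ as a tree constructor. Condition (3) says that the tree generated by the scheme is finite and has no divergent leaf. This is decidable by Ong's theorem that these trees have decidable monadic second-order theories [15]. ∎

## 8 Related Work

The closest result is the undecidability of AST at order two, by Kobayashi, Dal Lago and Grellois [11]. Their reduction from Hilbert's tenth problem uses exact probabilities and gives $\Pi^0_1$-hardness. The representation of a probability by a function of two continuations, which we also use, appears there.

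Decidable fragments with exact probabilities are studied by Li, Murawski and Ong [12] and by Dal Lago, Fiorillo and Pistone [4]. Dal Lago and Heijltjes [5] obtain AST from simple types in a calculus with iteration.

Santha and Vazirani [16] showed that a single source of their kind cannot be deterministically converted into an unbiased bit. Vazirani and Vazirani [19] showed that it nevertheless suffices for randomised polynomial time. Their simulations run on Turing machines, which have exact memory. Here the source must also be used to implement the memory.

Comparing numbers by a race between rare events is an idea of Freivalds [7], used for undecidability by Condon and Lipton [2]. In that method, each unit of a counter contributes the same known factor to a probability. An SV adversary can vary that factor. Section 5 therefore uses repeated squaring and tolerates arbitrary answers to close comparisons.

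Lower bounds on otherwise unknown probabilities have been studied as a form of fairness for finite-state systems by de Alfaro [1] and by Varacca and Völzer [18]. First-order schemes with exact probabilities correspond to recursive Markov chains, which Etessami and Yannakakis analyse through polynomial equations [6]. The algorithm of Theorem 4.2 needs no arithmetic.

For Turing-complete programs with unrestricted demonic choice, Majumdar and Sathiyanarayana [13] prove that PAST is $\Pi^1_1$-complete. In our setting the adversaries are closed under countable mixtures, which keeps the problem arithmetical.

## 9 Conclusion

Robustness simplifies probabilistic termination at order one. The two notions coincide, and both reduce to the existence of escape parameters. At order two, almost-sure termination already has the full complexity found in Turing-complete languages, under each SV source. Finiteness of the expected runtime, when required under all these sources, rises to the third level of the arithmetical hierarchy.

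Two questions are not settled here. One is the decidability of $\delta$-AST at order one for a fixed $\delta<\frac12$. The other concerns sources that only have a positive min-entropy rate. These may fix individual bits completely, so Lemma 5.1 does not apply to them.

## Appendix A: Proof of the Simulation Lemma

### A.1 The Unconditional Bounds

The program begins with a comparison, whose first toss is that of the timeout coin $C_{15B}$. It therefore rejects with probability at least $\eta_B$.

Number the laps consecutively, across all races. Each lap starts by tossing the timeout coin, so lap $m$ occurs with probability at most $(1-\eta_B)^{m-1}$.

Every cycle of the flowchart contains a comparison. Hence boundedly many instructions are executed before the first lap, between consecutive laps, and after the last one. At lap $m$, every coin has index $O(B+j+m)$. By (2), the expected cost of that lap, with the instructions following it, is $O(B+j+m)$.

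The expected total duration is thus
$$O\Big(\sum_{m\ge1}(B+j+m)(1-\eta_B)^{m-1}\Big)=O\big((B+j+1)\eta_B^{-2}\big).$$
This proves (a).

### A.2 Faithful Runs

Fix $j$, and put $\beta=(6B)^{1/3}$. The estimates below hold as $B\to\infty$, uniformly over faithful runs. Their constants may depend on $M$, $\tau$ and $j$.

*Horizon and stride.* By (3), after $m$ iterations of line 1,
$$t=m,\qquad s=\frac{m^2}{2}+O(m),\qquad u=\frac{m^3}{6}+O(m^2).$$
The loop continues while $u\le B-\tau$, and stops once $u\ge B+\tau$. On exit, therefore,
$$t=\beta+O(1),\qquad s=\frac{\beta^2}{2}+O(\beta),\qquad u=B+O(\beta^2).\tag{5}$$

*Counters.* Lines 2 and 3 execute at most $2(t+\tau)$ instructions of $M$. We claim that, for large $B$, after $m$ of them the simulated state is correct and
$$|p_i-q_i-2s\,c_i|\le2\tau m,\tag{6}$$
where $c_i$ is the true value of counter $i$.

The claim holds initially. By (3), advancing $p_i$ or $q_i$ adds $2s$ to that register, with an error of at most $2\tau$. At a zero test, (3) and (6) give
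$$p_i-w=(2c_i-1)s+O(\beta).$$
By (5), for large $B$ this is at most $-\tau$ when $c_i=0$, and at least $\tau$ when $c_i\ge1$. A faithful comparison takes the correct branch. The claim follows by induction.

*Signals.* In an execution of `CHECK`, let $j'$ be the number of iterations of **repeat** $j$. Then $\max(0,j-\tau)\le j'\le j+\tau$, and
$$p_1-w=\big(2(c_1-j')-1\big)s+O(\beta).$$
For large $B$, the check accepts exactly when $c_1\le j'$.

Unless it accepts earlier, line 3 inspects every time in an interval with endpoints $\beta+O(1)$ and $2\beta+O(1)$. Consequently, for large $B$, every faithful run:

1. rejects if no value at most $j+\tau$ is signalled after time $\beta/2$;
2. accepts if some value at most $\max(0,j-\tau)$ is signalled at a time in $[\frac54\beta,\frac74\beta]$.

*Resources.* The registers $p_i$ and $q_i$ never exceed
$$4(s+\tau)(t+\tau)=(12+o(1))B.$$
The register $w$ exceeds this bound by at most $O(\beta^2)$. The remaining registers are bounded by $B+O(\beta^2)$, by (3) and (5). So, for large $B$, all register values are at most $13B$, and their coins have index at most $14B$. The number of comparisons is $O(ts)=O(B)$.

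### A.3 Runs Are Almost Always Faithful

A faithful partial run extends to a faithful complete run, by answering all later comparisons correctly. The resource bounds therefore hold up to the first unfaithful outcome.

Consider a comparison reached faithfully, with $B$ large and at least $\tau$. The index $15B$ of the timeout coin exceeds both other indices by at least $\tau$. An unfaithful answer likewise requires a coin to beat another whose index is smaller by at least $\tau$. All indices are at least $B$. By Lemma 5.1, the conditional probability of an unfaithful outcome is at most $2\exp(-\delta2^{B-1})$.

A union bound shows that, for large $B$, the run is unfaithful with probability at most
$$O(B)\exp(-\delta2^{B-1})\le2^{-40B}.$$

Under the hypothesis of (b), conclusion 1 of Section A.2 applies for all large $B$. This proves (b).

Under the hypothesis of (c), let $k$ be a sufficiently late time at which a suitable value is signalled, and put $B=\lceil(2k/3)^3/6\rceil$. Then $k\in[\frac54\beta,\frac74\beta]$, so conclusion 2 applies. There are infinitely many such $k$, and hence infinitely many such $B$. This proves (c). ∎
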